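\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title[Stable $G$-rationality of cubic fourfolds]{Stable $G$-rationality of cubic fourfolds with symplectic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cubic fourfolds, symplectic automorphism, stable linearizability}

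\begin{document}

\begin{abstract}
We prove that no action of a non-solvable group on a smooth cubic fourfold is stably linearizable, although all cubic fourfolds with such an action are rational. The obstruction is topological, and two commuting symplectic involutions suffice to produce it. More generally, we show that the symplectic automorphism group of a cubic fourfold does not act stably linearizably if it has a non-cyclic abelian subgroup. This concerns $25$ of the $34$ possible groups. For $23$ of them the result holds for every cubic fourfold, and for the other two it holds for a very general one. Each of the remaining nine groups has a linearizable symplectic action on some smooth cubic fourfold.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^5$ be a smooth complex cubic fourfold. An automorphism of $X$ is \textit{symplectic} when it is the identity on the line $H^{3,1}(X)$, and we write $\Aut_S(X)$ for the group of such automorphisms. Laza and Zheng \cite{LZ} showed that there are $34$ possibilities for this group, and the full automorphism groups are classified in \cite{FWZ}. A very general cubic fourfold is irrational \cite{KKPY}, and rationality puts strong conditions on the Hodge structure \cite{Gue}. On the other hand, Billi, Grossi and Marquand \cite{BGM} proved that a symplectic automorphism of odd prime order forces $X$ to be rational. In this way groups such as $L_2(11)$, $A_7$ and $M_{10}$ become subgroups of the Cremona group of $\PP^4$, and one wants to know how far they are from linear groups.

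Rational cubic fourfolds that are not $G$-equivariantly birational to $\PP^4$ were found in \cite{BBT} and \cite{BGM} by means of the equivariant Burnside group. Further obstructions of this kind come from quantum cohomology \cite{CKK}. These methods do not decide whether $X$ is \textit{stably $G$-rational}, that is, whether the action becomes birational to a linear one after multiplying $X$ by a projective space. The difference matters for cubics, since some smooth cubic threefolds are stably rational \cite{TZ}. The standard stable obstruction $H^1(G,\operatorname{Pic}X)$ of \cite{BP} vanishes for every action on a smooth cubic fourfold.

In this paper we give stable obstructions. The first one applies to every cubic fourfold with the given symmetry, with no generality assumption.

\begin{theorem}[{Theorem~\ref{thm:klein}}]\label{intro:klein}
Let $X$ be a smooth cubic fourfold, and let $G\subseteq\Aut(X)$ contain two distinct commuting symplectic involutions. Then $X$ is not stably $G$-rational. More precisely, if $V$ and $W$ are representations of $G$, then every dominant and generically finite $G$-equivariant rational map $\PP(W)\dashrightarrow X\times\PP(V)$ has even degree.
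\end{theorem}

This settles the question for all non-solvable groups at once.

\begin{corollary}[{Corollary~\ref{cor:solvable}}]
Let $X$ be a smooth cubic fourfold and let $G\subseteq\Aut(X)$ be non-solvable. Then $X$ is rational, but it is not stably $G$-rational.
\end{corollary}

Examples are the cubic fourfold with an automorphism of order $11$ and $G=L_2(11)$, and the cubic fourfolds with $G=A_7$. To prove Theorem~\ref{intro:klein} we deform $X$ to a real cubic whose real locus contains an invariant four-sphere. The equivariant class of this sphere is not killed by the Steenrod operation $\Sq^3$. The use of $\Sq^3$ goes back to Atiyah and Hirzebruch \cite{AH}. Our criterion is an equivariant form of the blow-up argument for classes of degree four in \cite{SV} and of the obstruction to strong coniveau in \cite{BO}.

For the group $(\Z/3)^2$ we argue differently, by degenerating to the toric cubic fourfold. The two arguments together give the following result.

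\begin{theorem}[{Theorem~\ref{thm:main}}]\label{intro:main}
Let $X$ be a smooth cubic fourfold such that $G=\Aut_S(X)$ has a non-cyclic abelian subgroup. If $G$ is $A_{3,3}=3^2{:}2$ or $3^2{:}4$, assume that $X$ is very general among the cubic fourfolds with the given action. Then $X$ is not stably $G$-rational.
\end{theorem}

Nine groups of \cite{LZ} have only cyclic abelian subgroups. For these there is no obstruction that depends on the group alone.

\begin{theorem}[{Theorem~\ref{thm:examples}}]
Let $G$ be one of
\[1,\quad \Z/2,\quad \Z/3,\quad \Z/4,\quad S_3,\quad D_{10},\quad Q_8,\quad F_{21},\quad \mathrm{Hol}_5.\]
Then $G$ acts faithfully and symplectically on a smooth cubic fourfold which is $G$-rational.
\end{theorem}

\begin{remark}
Two cases are left open. The first is that of special cubic fourfolds with group $A_{3,3}$ or $3^2{:}4$. The second is that of a very general cubic fourfold with one of the nine groups above. For the trivial group this is the stable rationality problem for cubic fourfolds, about which our methods say nothing.
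\end{remark}

\subsection*{Outline}
Section~\ref{sec:prelim} recalls what we need about symplectic automorphisms and equivariant birational maps. Section~\ref{sec:obstruction} sets up the topological obstruction, and Section~\ref{sec:klein} applies it to commuting involutions. Section~\ref{sec:three} treats commuting automorphisms of order three. Theorem~\ref{intro:main} is proved in Section~\ref{sec:main}, and the $G$-rational examples are constructed in Section~\ref{sec:planes}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cubic fourfolds}
Let $X=\{F=0\}\subset\PP^5$ be a smooth cubic fourfold, and let $\omega$ be a primitive third root of unity. The group $\Aut(X)$ is finite and acts by projective transformations. For $G\subseteq\Aut(X)$, let $\widetilde G\subset\GL_6(\C)$ be the group of linear maps that preserve $F$ and induce an element of $G$. It is a central extension of $G$ by the scalars $\mu_3$. The line $H^{3,1}(X)$ is spanned by the residue of $\Omega/F^2$, where $\Omega$ is the standard twisted $5$-form on $\PP^5$. Hence an element of $\widetilde G$ is symplectic exactly when its determinant is $1$.

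We denote by $\mathcal W_G$ the vector space of $\widetilde G$-invariant cubic forms. We say that $X$ is \textit{very general} among the cubic fourfolds with the given action if $F$ avoids a suitable countable union of proper subvarieties of $\mathcal W_G$.

\begin{theorem}[{\cite{GAL,Fu}, see \cite[Section~2]{BGM}}]\label{thm:prime}
A symplectic involution has a lift preserving $F$ which is conjugate to $\diag(1,1,1,1,-1,-1)$. A symplectic subgroup of order three is generated by an element with a lift preserving $F$ which is conjugate to one of
\[\phi_3^3=\diag(1,1,1,1,\omega,\omega^2),\quad \phi_3^4=\diag(1,1,1,\omega,\omega,\omega),\quad \phi_3^6=\diag(1,1,\omega,\omega,\omega^2,\omega^2).\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{LZ}}]\label{thm:LZ}
The group $\Aut_S(X)$ is one of the $34$ groups in Table~\ref{tab:groups}.
\end{theorem}

\begin{table}[ht]
\caption{The groups $\Aut_S(X)$, sorted by their abelian subgroups.}\label{tab:groups}
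\begin{tabular}{lp{8.2cm}l}
\toprule
Row & Groups & Subgroups\\
\midrule
1 & $1$, $\Z/2$, $\Z/3$, $\Z/4$, $S_3$, $D_{10}$, $Q_8$, $F_{21}$, $\mathrm{Hol}_5$ & no $(\Z/p)^2$\\[2pt]
2 & $2^2$, $D_8$, $D_{12}$, $A_4$, $S_4$, $A_{4,3}$, $A_5$, $S_{3,3}$, $QD_{16}$, $A_6$, $L_2(7)$, $S_5$, $N_{72}$, $T_{48}$, $3^4{:}A_6$, $A_7$, $M_{10}$, $L_2(11)$, $A_{3,5}$ & contain $(\Z/2)^2$\\[2pt]
3 & $3^{1+4}{:}2$, $3^{1+4}{:}2.2$, $3^{1+4}{:}2.2^2$ & contain $(\Z/3)^3$\\[2pt]
4 & $A_{3,3}$, $3^2{:}4$, $M_9$ & contain $(\Z/3)^2$\\
\bottomrule
\end{tabular}
\end{table}

Here $D_{n}$ is dihedral of order $n$, and $F_{21}=7{:}3$ and $\mathrm{Hol}_5=5{:}4$ are Frobenius groups. The groups in the last row are the semidirect products $(\Z/3)^2\rtimes H$, where $H=\Z/2$, $\Z/4$ or $Q_8$ acts freely on the eight non-zero vectors.

\subsection{$G$-rationality}
All representations are linear, complex and of finite positive dimension. See \cite{KT} for a discussion of related notions.

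\begin{definition}
Let a finite group $G$ act on a variety $Y$. We call $Y$ \textit{$G$-rational} (or \textit{linearizable}) if it is $G$-equivariantly birational to $\PP(W)$ for a representation $W$ of $G$. We call $Y$ \textit{stably $G$-rational} if $Y\times\PP(V)$ is $G$-rational for some representation $V$.
\end{definition}

Both properties pass to subgroups. We use three standard facts.
\begin{enumerate}
\item An equivariant rational map between smooth projective varieties becomes a morphism after a sequence of blow-ups along smooth invariant centres \cite{RY2}.
\item If an abelian group fixes a smooth point of $Y$, and $Y\dashrightarrow Z$ is an equivariant rational map to a projective variety, then the group fixes a point of $Z$ \cite[Proposition~A.2]{RY1}. So if a projective variety is stably $G$-rational, every abelian subgroup of $G$ has a fixed point on it.
\item (No-name lemma.) If $G$ acts faithfully on $Y$, an equivariant vector bundle of rank $r$ on $Y$ is isomorphic, over a dense invariant open set, to $Y\times\C^r$ with trivial action on $\C^r$.
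\end{enumerate}

\subsection{Zero-cycles}
Let $Y$ be a smooth projective geometrically integral variety over a field $K$ of characteristic zero, with a point $o\in Y(K)$. It is \textit{universally $\CH_0$-trivial} if $\CH_0(Y_{K'})=\Z o$ for every field extension $K'/K$. This holds if and only if the generic point of $Y$ is rationally equivalent to $o$ over $K(Y)$. The property is a stable birational invariant, so it holds for stably rational varieties. We refer to \cite[Section~1]{CTP}.

\section{A topological obstruction}\label{sec:obstruction}

In this section $A=(\Z/2)^2$. For a space $Y$ with an action of $A$, we write $H^*_A(Y,-)$ for the cohomology of the Borel construction $Y\times_AEA$. For closed complex manifolds with a holomorphic action there are push-forward maps and Gysin sequences, with the usual properties. They are obtained by replacing $EA$ with a product of two spheres of large odd dimension.

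We apply Steenrod operations to integral classes after reducing them modulo $2$. If $\alpha$ and $\beta$ are integral, then $\Sq^1\alpha=\Sq^1\beta=0$, and the Cartan formula gives
\[\Sq^3(\alpha\beta)=\Sq^3(\alpha)\,\beta+\alpha\,\Sq^3(\beta).\]
Since $\Sq^3$ vanishes in degrees less than three, we obtain
\begin{equation}\label{eq:product}
\Sq^3(\alpha\beta)=0\quad\text{for integral classes $\alpha,\beta$ of degree two.}
\end{equation}
This also holds when one of the two classes is a relative class.

\begin{lemma}\label{lem:blowup}
Let $W$ be a representation of $A$, and let $Y$ be obtained from $\PP(W)$ by a sequence of blow-ups along smooth invariant centres. Then $\Sq^3$ vanishes on $H^4_A(Y,\Z)$.
\end{lemma}

\begin{proof}
The ring $H^*(\Z/2,\Z)$ is generated by a class of degree two. By the K\"unneth formula, $H^4(A,\Z)$ is therefore spanned by products of classes of degree two. By the projective bundle formula the same is true of $H^4_A(\PP(W),\Z)$. So the claim for $\PP(W)$ follows from \eqref{eq:product}.

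Assume the claim for $Y$. Let $\pi\colon Y'\to Y$ be one more blow-up, with exceptional divisor $j\colon D\hookrightarrow Y'$, and let $\alpha\in H^4_A(Y',\Z)$. The class $\alpha-\pi^*\pi_*\alpha$ vanishes on $Y'\setminus D$, so the Gysin sequence gives
\[\alpha=\pi^*\pi_*\alpha+j_*\beta,\qquad\beta\in H^2_A(D,\Z).\]
The first summand is killed by $\Sq^3$ by assumption. The second is the image of the product of $\beta$ with the Thom class of the normal bundle of $D$. This Thom class is integral of degree two, so \eqref{eq:product} applies.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $X$ be a smooth projective variety with an action of $A$. Assume that $\Sq^3\alpha\neq0$ for some $\alpha\in H^4_A(X,\Z)$. Then, for all representations $V$ and $W$, every dominant and generically finite equivariant rational map $\PP(W)\dashrightarrow X\times\PP(V)$ has even degree.
\end{proposition}

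\begin{proof}
Resolve the map to a morphism $f\colon Y\to X\times\PP(V)$, with $Y$ as in Lemma~\ref{lem:blowup}, and let $p$ be the projection to $X$. With coefficients in $\F_2$, the map $p^*$ is injective by the projective bundle formula. If $f$ has odd degree, then $f^*$ is injective too, because $f_*f^*$ is multiplication by the degree. Then $\Sq^3(f^*p^*\alpha)=f^*p^*\Sq^3\alpha\neq0$, which contradicts Lemma~\ref{lem:blowup}.
\end{proof}

\section{Cubic fourfolds with commuting symplectic involutions}\label{sec:klein}

Let $A\cong(\Z/2)^2$ act faithfully and symplectically on $X=\{F=0\}$, and let $\chi_1,\chi_2,\chi_3$ be the non-trivial characters of $A$.

\begin{lemma}\label{lem:normal}
There are coordinates $x_0,x_1,x_2,y_1,y_2,y_3$ in which $A$ fixes each $x_i$ and acts on $y_i$ through $\chi_i$, and
\begin{equation}\label{eq:klein}
F=c(x_0,x_1,x_2)+\sum_{i=1}^3\ell_i(x_0,x_1,x_2)\,y_i^2+\lambda y_1y_2y_3,
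\end{equation}
with $c$ cubic, the $\ell_i$ linear and $\lambda\in\C$. Any two smooth cubic fourfolds of this form are $A$-equivariantly diffeomorphic.
\end{lemma}

\begin{proof}
The orders of $A$ and $\mu_3$ are coprime, so $\widetilde A=\mu_3\times A$. Let $m_i$ be the multiplicity of $\chi_i$ in $\C^6$. By Theorem~\ref{thm:prime} we have $m_i+m_j=2$ for $i\neq j$, so every $m_i$ is $1$. The invariant cubic forms are exactly the forms \eqref{eq:klein}. Those defining smooth cubics form a Zariski open subset of a complex vector space, which is connected. The last claim follows from the equivariant version of Ehresmann's theorem.
\end{proof}

The plane cubic $E=\{y_1=y_2=y_3=c=0\}\subset X$ is a connected component of the fixed locus of $A$. It is smooth, since the derivatives $\partial F/\partial y_i$ vanish along it. Write $H^*(A,\F_2)=\F_2[s,t]$, where $s$, $t$ and $s+t$ are the first Stiefel--Whitney classes of $\chi_1,\chi_2,\chi_3$. The Euler class modulo $2$ of the real representation $\chi_1\oplus\chi_2\oplus\chi_3$ is
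\[\theta=st(s+t)\in H^3(A,\F_2).\]

\begin{proposition}\label{prop:sphere}
There is a class $\alpha\in H^4_A(X,\Z)$ with $\Sq^3\alpha\neq0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:normal} we may replace $X$ by any smooth cubic of the form \eqref{eq:klein}. The discriminant is not identically zero on the space of such forms, so it does not vanish on any non-empty open set of real forms. We may therefore take $F$ real and as close as we like to
\[x_0\,(x_1^2+x_2^2+y_1^2+y_2^2+y_3^2-x_0^2).\]
In the real affine chart $\R^5=\{x_0=1\}$, consider the shell $1/2\leq|z|\leq2$. The function $F$ is negative on the inner boundary and positive on the outer one, and its radial derivative is positive on the shell. So its zero set in the shell is a smooth $A$-invariant hypersurface $M$, and radial projection is an equivariant diffeomorphism from $M$ to the unit sphere $S^4$.

The sphere $M$ is open in $X(\R)$. Hence multiplication by $\sqrt{-1}$ identifies its tangent bundle with its normal bundle $N$ in $X$. Every element of $A$ acts on $\R^5$ with determinant $1$, so $A$ preserves an orientation of $N$. We identify $N$ with an invariant tubular neighbourhood of $M$, and we let $\alpha\in H^4_A(X,\Z)$ be the image of its equivariant Thom class.

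We now restrict $\alpha$ to $E$. The fixed locus of $A$ in $M$ is the circle $\gamma=M\cap E$, and
\[N|_\gamma\cong TS^4|_{S^1}\cong T\gamma\oplus\bigl(\gamma\times(\chi_1\oplus\chi_2\oplus\chi_3)\bigr).\]
The fixed locus of $A$ in $N$ is the line subbundle $T\gamma$. It is connected and contains $\gamma$, so it equals $E\cap N$. The Thom class of a direct sum restricts on one summand to the Thom class of that summand times the Euler class of the other. Therefore
\[\alpha|_E=[\gamma]\cdot\theta\quad\text{in}\quad H^*_A(E,\F_2)=H^*(E,\F_2)\otimes\F_2[s,t],\]
where $[\gamma]\in H^1(E,\F_2)$ is Poincar\'e dual to $\gamma$.

The circle $\gamma$ is a component of $E(\R)$. If we put the origin of $E$ on $\gamma$, complex conjugation becomes an automorphism of the real Lie group $E$, and $\gamma$ is the identity component of its fixed subgroup. Thus $\gamma$ is a subtorus, and $[\gamma]\neq0$. Finally $\Sq^1[\gamma]=0$, because $[\gamma]$ lifts to an integral class, and $\Sq^3\theta=\theta^2$, because $\theta$ has degree three. It follows that
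\[(\Sq^3\alpha)|_E=[\gamma]\cdot\theta^2\neq0.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:klein}
Let $X$ be a smooth cubic fourfold, and let $G\subseteq\Aut(X)$ contain two distinct commuting symplectic involutions. For all representations $V$ and $W$ of $G$, every dominant and generically finite equivariant rational map $\PP(W)\dashrightarrow X\times\PP(V)$ has even degree. In particular, $X$ is not stably $G$-rational.
\end{theorem}

\begin{proof}
Restrict to the subgroup generated by the two involutions, and apply Propositions~\ref{prop:criterion} and~\ref{prop:sphere}.
\end{proof}

\begin{remark}
The theorem also rules out an equivariant birational map from $X\times\PP(V)$ to a projective space on which $G$ acts only projectively. Indeed, $A$ has a fixed point on $X\times\PP(V)$. It then has one on the projective space, so its action there comes from a representation.
\end{remark}

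To deal with non-solvable groups we need one more observation.

\begin{lemma}\label{lem:centralizer}
The centralizer in $\Aut(X)$ of a symplectic involution is solvable.
\end{lemma}

\begin{proof}
Let $C$ be the centralizer. By Theorem~\ref{thm:prime} we can write
\[F=c(x_0,\dots,x_3)+\sum_{i=0}^3x_iq_i(x_4,x_5),\]
where the $q_i$ are quadratic. The group $\widetilde C$ preserves both eigenspaces of the involution, and hence both summands of $F$. Since $X$ is smooth, the cubic surface $S=\{c=0\}\subset\PP^3$ is smooth, and the $q_i$ have no common zero in $\PP^1$. So the linear map $x\mapsto\sum x_iq_i$ has rank $2$ or $3$, and its kernel is a $C$-invariant line or point of $\PP^3$.

The only non-solvable groups of automorphisms of smooth cubic surfaces are $A_5$ and $S_5$ acting on the Clebsch surface, and they preserve no proper linear subspace of $\PP^3$ \cite[Section~9.5]{Dol}. Thus the image of $C$ in $\Aut(S)$ is solvable. An element of the kernel has a unique lift to $\widetilde C$ fixing $x_0,\dots,x_3$, and this lift preserves every $q_i$. Some combination of the $q_i$ is non-degenerate, so the kernel embeds in the solvable group $O_2(\C)$.
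\end{proof}

\begin{corollary}\label{cor:solvable}
Let $X$ be a smooth cubic fourfold and let $G\subseteq\Aut(X)$ be non-solvable. Then $X$ is rational, but it is not stably $G$-rational.
\end{corollary}

\begin{proof}
The quotient of $G$ by $H=G\cap\Aut_S(X)$ is cyclic, so $H$ is non-solvable. In particular it contains an element of odd prime order, and $X$ is rational by \cite{BGM}.

By Theorem~\ref{thm:klein} it remains to show that $H$ contains $(\Z/2)^2$. Suppose it does not. Then its Sylow $2$-subgroups are cyclic or generalized quaternion. By the odd order theorem \cite{FT}, $H$ contains an involution $z$, and the largest normal subgroup $O\subset H$ of odd order is solvable. We have $H=O\cdot C_H(z)$, by Burnside's transfer theorem in the cyclic case and by the Brauer--Suzuki theorem \cite{BS} in the quaternion case. Lemma~\ref{lem:centralizer} now shows that $H$ is solvable, a contradiction.
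\end{proof}

\section{Cubic fourfolds with commuting symplectic automorphisms of order three}\label{sec:three}

In this section $A\cong(\Z/3)^2$ acts faithfully and symplectically on $X=\{F=0\}$.

\subsection{The possible actions}
We say that $A$ is of \textit{toric type} if it lifts to a subgroup of $\widetilde A$ which acts on suitable coordinates $x_0,x_1,u,v,u',v'$ through the characters
\[0,\quad0,\quad a,\quad-a,\quad b,\quad-b,\]
where $a,b$ is a basis of the character group, written additively. In this case two of the four subgroups of order three are of type $\phi_3^3$, and the other two are of type $\phi_3^6$.

\begin{lemma}\label{lem:types}
Assume that every abelian subgroup of $\Aut_S(X)$ has a fixed point on $X$. Then $A$ is of toric type.
\end{lemma}

\begin{proof}
We first show that $F$ is not a sum of two ternary cubic forms in disjoint sets of variables. If it were, we could put both forms in Hesse normal form. Then $F$ would be preserved by $\phi_3^4$ and by $\diag(1,\omega,\omega^2,1,\omega,\omega^2)$. These are symplectic and commute. Their common fixed points are the six coordinate points, and none of them lies on $X$.

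Since $A$ has a fixed point, $\widetilde A$ has a character which is non-trivial on $\mu_3$. The commutator subgroup of $\widetilde A$ lies in $\mu_3$, so it is trivial. By Theorem~\ref{thm:prime} the exponent of $\widetilde A$ is three, and hence $\widetilde A\cong(\Z/3)^3$. Diagonalize this group. The characters of the six coordinates have the same restriction to $\mu_3$, so they lie in an affine plane over $\F_3$. They are not collinear, because the action is faithful. Their sum is zero, because it is symplectic. A cubic monomial is invariant exactly when its three characters are all equal or are the three points of a line.

Let $p,q,r,\dots$ be the distinct characters, in order of decreasing multiplicity. We go through the possible multiplicities.
\begin{itemize}
\item For $(4,1,1)$ and $(2,2,2)$ we get $p+q+r=0$, so the characters are collinear. For $(3,2,1)$ we get $q=r$. These cases do not occur.
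\item For $(3,1,1,1)$ the three simple characters form a line that misses $p$. Then $F$ is a sum of two ternary forms in disjoint variables, which we have excluded.
\item For $(2,2,1,1)$ we get $p+q=r+s$, and it follows that no three of the four points are collinear. Then $F$ is the sum of two binary cubic forms and two cubes, all in disjoint variables. So $X$ is the Fermat cubic, which is again excluded.
\item For $(1,1,1,1,1,1)$ the fixed points of $A$ in $\PP^5$ are the coordinate points. The only invariant monomial divisible by $x_i^2$ is $x_i^3$. Since $X$ is smooth, all six cubes occur in $F$, and $A$ has no fixed point on $X$.
\end{itemize}
This leaves $(2,1,1,1,1)$. Lift $A$ to the kernel of $p$. The other four characters become distinct non-zero vectors of $\F_3^2$ with sum zero. If no two of them were opposite, they would be $(1,0)$, $(0,1)$, $\pm(1,1)$, $\pm(1,-1)$ in some basis, and no choice of signs gives sum zero. So they form two opposite pairs.
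\end{proof}

\subsection{The toric cubic fourfold}
A group of toric type preserves the form
\begin{equation}\label{eq:toric}
F_0=(x_0^3+u^3+v^3-3x_0uv)+(x_1^3+u'^3+v'^3-3x_1u'v')=\xi_1\xi_2\xi_3-\eta_1\eta_2\eta_3,
\end{equation}
where $\xi_j=x_0+\omega^ju+\omega^{2j}v$ and $\eta_j=-(x_1+\omega^ju'+\omega^{2j}v')$. The group $A$ permutes the $\xi_j$ cyclically with kernel $H_1=\ker a$, and the $\eta_j$ with kernel $H_2=\ker b$.

Let $K$ be a field of characteristic zero, and let $L/K$ be a Galois extension with group $A$. Put $K_i=L^{H_i}$. Twisting $\{F_0=0\}$ by $L/K$ gives the singular cubic fourfold
\[Y_0=\{N_{K_1/K}(\xi)=N_{K_2/K}(\eta)\}\subset\PP(K_1\oplus K_2).\]
It has the smooth rational point $o=(1,1)$. Fix a projective resolution $\widetilde Y_0\to Y_0$ which is an isomorphism over the smooth locus.

The torus in the next proof is among those whose rationality was studied by Endo \cite{Endo}. We include a direct argument for the fact that we need.

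\begin{lemma}\label{lem:torus}
The variety $\widetilde Y_0$ is not universally $\CH_0$-trivial.
\end{lemma}

\begin{proof}
The product $Y_0\times\mathbb A^1$ is birational to the torus
\[T=\{N_{K_1/K}(\xi)=N_{K_2/K}(\eta)\}\subset R_{K_1/K}\mathbb G_m\times R_{K_2/K}\mathbb G_m.\]
Its character lattice $J$ sits in an exact sequence
\[0\to\Z\to\Z[A/H_1]\oplus\Z[A/H_2]\to J\to0.\]
In Tate cohomology the first map induces the restrictions to $H_1$ and $H_2$, up to sign. So $\widehat H^0(A,J)$ is the cokernel of $\Z/9\to\Z/3\oplus\Z/3$, which has order $3$. The group $H^1(A,J)$ consists of the characters of $A$ that are trivial on both $H_1$ and $H_2$, so it is zero.

Choose a flasque resolution $0\to J\to P\to N\to0$ \cite{CTS}. Here $P$ is a permutation lattice and $\widehat H^{-1}(H,N)=0$ for all subgroups $H\subseteq A$. The long exact sequence gives
\begin{equation}\label{eq:orders}
|\widehat H^0(A,P)|=3\,|\widehat H^0(A,N)|.
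\end{equation}
Let $1\to S\to Q\to T\to1$ be the dual sequence of tori. By \cite{CTS}, the $S$-torsor $Q\to T$ extends to a smooth projective compactification $Z$ of $T$, and evaluation at points defines a homomorphism $\CH_0(Z_{K'})\to H^1(K',S)$ for every extension $K'/K$.

Suppose that $\widetilde Y_0$ is universally $\CH_0$-trivial. Then so is $Z$. The torsor is trivial at the identity of $T$, hence also at the generic point. Thus $Q\to T$ has a rational section, and $T$ is retract rational. By \cite[Theorem~3.14]{Sal}, this means that $N$ is a direct summand of a permutation lattice. The modules $\Z_3[A/H]$ are indecomposable, being cyclic over the local ring $\Z_3[A]$. By the Krull--Schmidt theorem, $N\otimes\Z_3$ is therefore a permutation module.

Every permutation $\Z_3[A]$-module $B$ satisfies
\[2\log_3|\widehat H^0(A,B)|\equiv\rank B-\rank B^A\pmod4.\]
Indeed, for $B=\Z_3[A/H]$ with $|H|=1,3,9$ the left side is $0,2,4$ and the right side is $8,2,0$. Subtract the congruences for $P\otimes\Z_3$ and $N\otimes\Z_3$, and use \eqref{eq:orders}. We get
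\[2\equiv\rank J-\rank J^A=5-1\pmod4,\]
which is false.
\end{proof}

\subsection{Specialization}
We use the degeneration method of Voisin \cite{Voi} and of Colliot-Th\'el\`ene and Pirutka \cite{CTP}. Specialization to singular cubics was applied to group actions on cubic threefolds in \cite{CTZ}.

\begin{proposition}\label{prop:specialization}
Let $A$ be of toric type. Let $\mathcal W\subseteq\mathcal W_A$ be a linear subspace, defined over $\overline\Q$, which contains $F_0$ and the equation of a smooth cubic. If $F\in\mathcal W$ is very general, then $X=\{F=0\}$ is not stably $A$-rational.
\end{proposition}

\begin{proof}
Take $F$ whose coordinates in a $\overline\Q$-basis of $\mathcal W$ are algebraically independent over $\overline\Q$. Let $k\subset\C$ be the algebraic closure of the field they generate. Suppose that $X$ is stably $A$-rational. Since $k$ is algebraically closed, this already holds over $k$.

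Let $\tau$ be a variable. The coordinates of $F_0+\tau F$ are again algebraically independent over $\overline\Q$. So there is a $\overline\Q$-embedding of $k$ into the algebraic closure of $k((\tau))$ which takes $F$ to $F_0+\tau F$. Hence, for some $n\geq1$, the cubic $\{F_0+\sigma^nF=0\}$ is smooth and stably $A$-rational over $k((\sigma))$.

Let $K=k(t_1,t_2)$ and $L=K(t_1^{1/3},t_2^{1/3})$, and identify the Galois group of $L/K$ with $A$. Twisting $\{F_0+\sigma^nF=0\}$ by $L/K$ gives a flat family of cubics over $K[[\sigma]]$ with special fibre $Y_0$. By Hilbert's Theorem 90, the twist of the projective space of a representation is a projective space. So the generic fibre is stably rational over $K((\sigma))$.

Put $K'=K(Y_0)$, and let $\delta\in Y_0(K')$ be the generic point. The points $\delta$ and $o$ are smooth, so they lift to $K'[[\sigma]]$-points of the family. On the generic fibre these lifts are rationally equivalent. By specialization \cite[Section~20.3]{Ful}, we have $\delta=o$ in $\CH_0(Y_{0,K'})$. The localization sequence then shows that, on $\widetilde Y_{0,K'}$, the cycle $\delta-o$ is equivalent to a zero-cycle $z$ lying over the singular locus of $Y_0$.

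At a singular point of $\xi_1\xi_2\xi_3=\eta_1\eta_2\eta_3$, at most one $\xi_j$ and at most one $\eta_j$ is non-zero. If $\xi\neq0$, the index of its non-zero coordinate is fixed by the Galois group of the residue field, so this field contains $K_1$. If $\eta\neq0$, it contains $K_2$. Thus each closed point in the support of $z$ is the push-forward of a closed point of $\widetilde Y_0$ over the field $K'\otimes_KK_i$, for $i=1$ or $2$.

Over $K_1$ the equation of $Y_0$ can be solved for $\xi_1$, and over $K_2$ for $\eta_1$. So $\widetilde Y_0$ is rational over both fields, and each closed point in the support of $z$ is equivalent to a multiple of $o$. Since $z$ has degree zero, we conclude that $\delta=o$ in $\CH_0(\widetilde Y_{0,K'})$. This contradicts Lemma~\ref{lem:torus}.
\end{proof}

\section{Stable $G$-rationality}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth cubic fourfold such that $G=\Aut_S(X)$ has a non-cyclic abelian subgroup. If $G$ is $A_{3,3}$ or $3^2{:}4$, assume that $X$ is very general among the cubic fourfolds with the given action. Then $X$ is not stably $G$-rational.
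\end{theorem}

\begin{proof}
Suppose that $X$ is stably $G$-rational. The group $G$ is not in the first row of Table~\ref{tab:groups} by assumption, and it is not in the second row by Theorem~\ref{thm:klein}. Every abelian subgroup of $G$ has a fixed point on $X$. By Lemma~\ref{lem:types}, every subgroup isomorphic to $(\Z/3)^2$ is of toric type, so it has exactly two subgroups of type $\phi_3^3$.

Suppose that $G$ contains $(\Z/3)^3$. The subgroups of order three of this group are the points of a projective plane over $\F_3$, which has $13$ lines and $4$ lines through each point. Let $m$ of the points be of type $\phi_3^3$. Counting incidences gives $4m=2\cdot13$, which is impossible. This excludes the third row. The group $M_9$ is excluded as well, because its four subgroups of order three are conjugate.

So $G=A\rtimes\langle g\rangle$, where $A$ is of toric type and $g$ has order $2$ or $4$. Lift $g$ to an element of $\widetilde G$ of the same order. It permutes the eigenspaces of $A$, and it preserves $\langle x_0,x_1\rangle$, the only one of dimension two. The involution $\iota\in\langle g\rangle$ inverts $A$. It therefore exchanges the lines $\langle u\rangle$ and $\langle v\rangle$, and also $\langle u'\rangle$ and $\langle v'\rangle$. This accounts for both of its eigenvalues $-1$, so $\iota$ is the identity on $\langle x_0,x_1\rangle$.

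If $g=\iota$, rescale the coordinates so that $v=\iota^*u$ and $v'=\iota^*u'$. If $g$ has order $4$, it permutes the four lines cyclically. After renaming and rescaling we may assume that
\[u'=g^*u,\qquad v=g^*u',\qquad v'=g^*v,\qquad u=g^*v'.\]
This permutation has determinant $-1$ and $g$ is symplectic, so $g$ acts on $\langle x_0,x_1\rangle$ as an involution of determinant $-1$. We choose $x_0$ and $x_1$ so that $g$ exchanges them.

In both cases $\mathcal W_G$ is defined over $\overline\Q$ and contains the form $F_0$ of \eqref{eq:toric}. Since $X$ is very general, Proposition~\ref{prop:specialization} gives a contradiction.
\end{proof}

\section{Cubic fourfolds containing two disjoint planes}\label{sec:planes}

Suppose that a smooth cubic fourfold $X$ contains disjoint planes $\Pi$ and $\Pi'$. The line joining general points of $\Pi$ and $\Pi'$ meets $X$ in one more point. This is the classical birational map $\Pi\times\Pi'\dashrightarrow X$. It is equivariant for every group of automorphisms that preserves $\Pi\cup\Pi'$.

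\begin{theorem}\label{thm:examples}
Every group $G$ in the first row of Table~\ref{tab:groups} acts faithfully and symplectically on a smooth cubic fourfold which is $G$-rational.
\end{theorem}

\begin{proof}
Each of the nine groups is contained in $F_{21}$, $S_3$, $\mathrm{Hol}_5$ or $Q_8$, so it is enough to treat these four. All the linear maps below preserve the given form and have determinant $1$.

We will use that the Klein form $\sum_{k\in\Z/n}z_k^2z_{k+1}$, with $n\geq3$, is non-singular. To see this, note that at a singular point $2z_kz_{k+1}+z_{k-1}^2=0$ for all $k$, so no coordinate vanishes. The monomials $m_k=z_k^2z_{k+1}$ then satisfy $m_{k-1}=-2m_k$, which would give $(-2)^n=1$.

\smallskip
\textit{The group $F_{21}$.} Take $F=\sum_{k\in\Z/6}z_k^2z_{k+1}$. Let $G$ be generated by $z_k\mapsto\zeta^{(-2)^k}z_k$, with $\zeta$ a primitive seventh root of unity, and by $z_k\mapsto z_{k+2}$. The coordinates with even and with odd index give a decomposition $\C^6=V\oplus V'$ into representations. The cubic contains $\PP(V)$ and $\PP(V')$, and $G$ acts faithfully on $\PP(V)$. By the no-name lemma, both $\PP(V)\times\PP(V')$ and $\PP(V\oplus\C^2)$ are equivariantly birational to $\PP(V)\times\C^2$. So $X$ is $G$-rational.

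\smallskip
In the other three cases we exhibit an invariant affine chart $\C^2\times\C^2\subset\Pi\times\Pi'$ on which $G$ acts by affine maps. This is enough, because such an action of a finite group has a fixed point and is therefore linear.

\smallskip
\textit{The group $S_3$.} Take $F=\sum_{i=1}^3x_iy_i(x_i+y_i)$, with $G$ permuting the indices. The planes are $\{x=0\}$ and $\{y=0\}$, and the chart is given by $\sum y_i\neq0$ and $\sum x_i\neq0$.

\smallskip
\textit{The group $\mathrm{Hol}_5$.} Take
\[F=z_1^2z_3+z_3^2z_4+z_4^2z_2+z_2^2z_1+pq(p+q),\]
with indices modulo $5$. The first generator is $z_k\mapsto\zeta^kz_k$, with $\zeta$ a primitive fifth root of unity, and it fixes $p$ and $q$. The second is $z_k\mapsto z_{3k}$, and it exchanges $p$ and $q$. The planes are $\{z_2=z_3=p=0\}$ and $\{z_1=z_4=q=0\}$. The chart has coordinates $z_1/q,z_4/q,z_2/p,z_3/p$.

\smallskip
\textit{The group $Q_8$.} In coordinates $x_0,x_1,x_2,y_0,y_1,y_2$, let $G$ be generated by
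\[\diag(1,-1,\sqrt{-1},1,-1,-\sqrt{-1})\quad\text{and}\quad j\colon(x,y)\mapsto(y_0,y_1,y_2,x_0,x_1,-x_2).\]
Take $F=\sum a_if_i$, where
\begin{gather*}
f_1=x_0y_0(x_0+y_0),\qquad f_2=x_1^2y_0+x_0y_1^2,\qquad f_3=(x_0+y_0)x_1y_1,\\
f_4=x_2^2y_1+x_1y_2^2,\qquad f_5=(x_0-y_0)x_2y_2.
\end{gather*}
The planes are $\{x=0\}$ and $\{y=0\}$, and the chart is given by $y_0\neq0$ and $x_0\neq0$. It remains to show that the cubic is smooth for general $a_i$. By Bertini's theorem we only need to exclude a singular point at which all the $f_i$ vanish. We assume that all $a_i$ are non-zero and that $a_2\neq\pm a_3$. Since $f_1=0$, there are three cases up to the symmetry $j$.
\begin{itemize}
\item Let $x_0=y_0=0$. The derivatives in $x_1$ and $y_1$ give $y_2=x_2=0$. Those in $x_0$ and $y_0$ are then $y_1(a_2y_1+a_3x_1)$ and $x_1(a_2x_1+a_3y_1)$, which have no non-trivial common zero.
\item Let $y_0=0$ and $x_0\neq0$. Then $f_2=0$ gives $y_1=0$. The derivatives in $x_2$, $y_2$ and $y_1$ give successively $y_2=0$, $x_2=0$ and $x_1=0$. The derivative in $y_0$ is then $a_1x_0^2\neq0$.
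\item Let $y_0=-x_0\neq0$. Since $f_5=0$, we may assume that $y_2=0$, after applying $j$ if necessary. The derivative in $x_1$ gives $x_1=0$, and $f_2=0$ gives $y_1=0$. The derivative in $x_0$ is then $-a_1x_0^2\neq0$.\qedhere
\end{itemize}
\end{proof}

\end{document}
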